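\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\fb}{{\sf fb}}
\newcommand{\Cfb}{\mathcal C^{\sf fb}}
\newcommand{\Cno}{\mathcal C^{\sf wo\text{-}fb}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\sgn}{sgn}

\title{On Gaussian Broadcast Channels with Arbitrary Passive Feedback Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passive feedback over a sufficiently noisy Gaussian link is known to leave the capacity region of a two-user Gaussian broadcast channel unchanged. We replace the Gaussian link by an arbitrary memoryless one. For unequal receiver noise variances, we show that feedback is useless under every input constraint if and only if a single-letter inequality holds. This inequality extends the less noisy order, and it can hold when the channel is not equivalent to any physically degraded one. For feedback from the stronger user, it gives the threshold of Pillai and Prabhakaran with the reciprocal of the feedback noise variance replaced by a constant of the link. This constant is optimal for every link, already under power constraints. Reducing the output of a Gaussian link to one bit does not move the threshold for uselessness at all powers, whereas uniform feedback noise has no such threshold.
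\end{abstract}

\section{Introduction}

Feedback cannot raise the capacity of a memoryless point-to-point channel~\cite{Shannon}. El~Gamal proved the same for physically degraded broadcast channels, both discrete~\cite{EG78} and Gaussian~\cite{EG81}. Without physical degradation the picture changes. Ozarow and Leung~\cite{OL} enlarged the capacity region of the Gaussian broadcast channel (GBC) using perfect feedback from both receivers, and Bhaskaran~\cite{Bh} did so using one. Gains are also possible with noisy~\cite{SW,VP} and rate-limited~\cite{WW} feedback.

Pillai and Prabhakaran~\cite{PP} found a limit to these gains when feedback is passive, that is, when the receivers do not code over the feedback link. Let the forward noises have variances $\sigma_1^2<\sigma_2^2$ and correlation $\rho$, and let the stronger user's output be returned through Gaussian noise of variance $\sigma_\fb^2$. For $0\le\rho\le\sigma_1/\sigma_2$, they showed that the capacity region is unchanged if
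\begin{equation}\label{eq:pp}
\sigma_\fb^2\ \ge\ \frac{(\sigma_1^2-\rho\sigma_1\sigma_2)^2}{\sigma_2^2-\sigma_1^2}.
\end{equation}
Ravi, Pillai, Prabhakaran and Wigger~\cite{RPPW} obtained the exact condition for Gaussian links from both receivers when all noises are independent. In particular, \eqref{eq:pp} is tight at $\rho=0$. Further Gaussian models are treated in~\cite{RPPW2}. The threshold proofs in \cite{PP,RPPW} split jointly Gaussian noises into independent components, and so depend on the feedback noise being Gaussian.

In this paper the feedback link is any memoryless channel. We give a necessary and sufficient condition for feedback to be useless under every input constraint. From it we derive \eqref{eq:pp} for an arbitrary link from the stronger user, with $1/\sigma_\fb^2$ replaced by a constant $\kappa$ of the link. For additive noise with a regular density, $\kappa$ is the sub-Gaussian constant of the score function. We prove that no smaller constant works.

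We also find the exact threshold for uselessness at all powers for a family of links that includes quantized and erased Gaussian links. Finally, we give a condition under which feedback helps at every power. For a general non-Gaussian link at one fixed power, our conditions need not meet, and we do not determine the exact threshold.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:crit} proves the criterion. Thresholds are derived in Section~\ref{sec:thresh}, and enlargement at every power in Section~\ref{sec:every}. Section~\ref{sec:conc} lists what remains open. Three lemmas are proved in the appendix.

\section{System Model}\label{sec:model}

Receiver $k\in\{1,2\}$ observes $Y_k=X+Z_k$. The noise $Z=(Z_1,Z_2)$ is i.i.d.\ over time and zero-mean Gaussian, with variances $0<\sigma_1^2<\sigma_2^2$ and correlation $|\rho|<1$. Put
\[
\delta=\sigma_2^2-\sigma_1^2,\quad \nu=\sigma_1^2-\rho\sigma_1\sigma_2,\quad \tau^2=(1-\rho^2)\sigma_2^2 .
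\]
Then
\begin{equation}\label{eq:split}
Z_2=(1-\nu/\sigma_1^2)Z_1+\tilde Z,
\end{equation}
where $\tilde Z\sim\mathcal N(0,\tau^2)$ is independent of $Z_1$. The channel is physically degraded exactly when $\nu=0$, and \eqref{eq:pp} reads $\delta\sigma_\fb^2\ge\nu^2$.

After each channel use the transmitter observes a symbol $S$ in a standard Borel space. It is drawn from $(Y_1,Y_2)$ by a fixed Markov kernel, which we call the \emph{link}. The link is \emph{one-sided} if it depends only on $Y_1$.

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$ in nats. The input $X_i$ is a function of $W_1,W_2,S^{i-1}$ and private randomness. An \emph{input constraint} is a requirement
\[
\frac1n\sum_{i=1}^n\E\, c(X_i)\le\Gamma,
\]
where $c:\R\to[0,\infty]$ is measurable, $c(x)\ge x^2$, and $\Gamma>\inf c$. The power constraint is $c(x)=x^2$, $\Gamma=P$. Any cost on a finite constellation is also covered, after adding a constant.

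\begin{defn}
The capacity region $\Cfb$ is the closure of the set of rate pairs achievable with vanishing average error probability. Let $\Cno$ be the capacity region without feedback. Feedback is \emph{useless} if $\Cfb=\Cno$.
\end{defn}

The region $\Cno$ is the closure of the set of pairs
\begin{equation}\label{eq:sup}
R_1\le I(X;Y_1|U),\qquad R_2\le I(U;Y_2),
\end{equation}
over $U-X-(Y_1,Y_2)$ with $\E\,c(X)\le\Gamma$ \cite[Ch.~5]{GK}. Under the power constraint, for $0<P_1<P$ and
\begin{equation}\label{eq:mu}
\mu=\frac{P_1+\sigma_2^2}{P_1+\sigma_1^2},
\end{equation}
the sum $R_1+\mu R_2$ is maximized by $X=U+V$, with independent $U\sim\mathcal N(0,P-P_1)$ and $V\sim\mathcal N(0,P_1)$.

Let $\gamma_k$ be the density of $Z_k$, and let $Z'\sim\mathcal N(0,\delta)$ be independent of everything else. We use two elementary facts.
\begin{itemize}
\item[(F1)] The law of $(Y_1,Y_2,S)$ given $X=x$ is continuous in $x$ in total variation. A conditional entropy of a finite-valued $T$ is continuous in the joint law in total variation, with a modulus depending only on the alphabet size of $T$.
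\item[(F2)] If $\pi\ne\pi'$ are input laws, then $D(\pi*\gamma_2\|\pi'*\gamma_2)<D(\pi*\gamma_1\|\pi'*\gamma_1)$ whenever the right side is finite. Indeed, equality would make the likelihood ratio of $Y_1$ a function of $Y_1+Z'$, and hence constant.
\end{itemize}

\section{A Criterion for Useless Feedback}\label{sec:crit}

\begin{theorem}\label{thm:crit}
Feedback is useless under every input constraint if and only if
\begin{equation}\label{eq:ln}
I(T;Y_2)\le I(T;Y_1)+I(T;S|X,Y_1)
\end{equation}
for all finite-valued $X$ and $T$ with $T-(X,S)-(Y_1,Y_2)$.
\end{theorem}

For constant $S$, \eqref{eq:ln} is the less noisy condition of K\"orner and Marton~\cite{KM}. For $S=(Y_1,Y_2)$, taking $T$ to be a fine quantization of $Y_2$ shows that it forces physical degradation. Expanding $I(T;X,S)$ in two ways gives the equivalent form
\begin{equation}\label{eq:ln2}
I(T;X|Y_1)\le I(T;X,S|Y_2).
\end{equation}
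The left side is what $T$ is worth to receiver~1. The right side is the rate needed to describe $T$ to receiver~2. The next lemma turns this reading into a code. It uses the block-Markov updates of \cite{SW,WW} and joint decoding as in~\cite{Tuncel}.

\begin{lemma}\label{lem:code}
Let $\mu\ge1$, and let $(U,X)$ attain the maximum of $R_1+\mu R_2$ over $\Cno$ in \eqref{eq:sup}, with $U$ not independent of $X$. If some finite-valued $T$ with $T-(U,X,S)-(Y_1,Y_2)$ satisfies
\[
I(T;X|U,Y_1)>\mu I(T;X,S|U,Y_2),
\]
then $\Cfb\ne\Cno$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:crit}]
\emph{Sufficiency.} We first extend \eqref{eq:ln}. Let $X$ be a function of an arbitrary random variable $M$, and let $T$ be generated from $(M,S)$. We claim that
\begin{equation}\label{eq:lnM}
I(T;Y_2)\le I(T;Y_1)+I(T;S|M,Y_1).
\end{equation}
For finite-valued $X$ and $T$, this follows from \eqref{eq:ln} and
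\[
I(T;S|X,Y_1)\le I(T,M;S|X,Y_1)=I(T;S|M,Y_1).
\]
For general $X$, feed finer and finer quantizations of $X$ to the channel, keeping $M$ and the kernel of $T$ fixed, and apply (F1). For general $T$, quantize $T$ and pass to the monotone limit.

Now fix a code. Let $M_i$ consist of $W_1,W_2,S^{i-1}$ and the private randomness. Put $U_i=(W_2,Y_2^{i-1})$ and
\[
\Phi_i=I(M_i;Y_{1i},\dots,Y_{1n}|U_i),\qquad\Phi_{n+1}=0.
\]
These are finite because the inputs have finite power. Let $T=(Y_{1,i+1},\dots,Y_{1n})$. Given $U_i$, the triple $(Y_{1i},Y_{2i},S_i)$ is generated from $X_i$, and $T$ is generated from $M_{i+1}=(M_i,S_i)$. So \eqref{eq:lnM} holds conditionally on $U_i$, and
\begin{align*}
\Phi_i-I(X_i;Y_{1i}|U_i)&=I(M_i;T|U_i,Y_{1i})\\
&=I(M_{i+1};T|U_i)-I(T;Y_{1i}|U_i)\\
&\qquad-I(T;S_i|U_i,M_i,Y_{1i})\\
&\le I(M_{i+1};T|U_i)-I(T;Y_{2i}|U_i)\\
&=I(M_{i+1};T|U_i,Y_{2i})=\Phi_{i+1}.
\end{align*}
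Summing over $i$ and using Fano's inequality gives
\begin{align*}
nR_1-o(n)&\le\Phi_1\le\sum_i I(X_i;Y_{1i}|U_i),\\
nR_2-o(n)&\le I(W_2;Y_2^n)\le\sum_i I(U_i;Y_{2i}).
\end{align*}
Since $U_i-X_i-(Y_{1i},Y_{2i})$, adjoining a uniform time index to $U_i$ places $(R_1,R_2)$ in $\Cno$.

\emph{Necessity.} Suppose that \eqref{eq:ln2} fails for an input law $p$ with finite support $\mathcal X_0$ and some kernel for $T$. We add a distant point $\ell$ to the constellation, and let $T$ take a fixed value when $X=\ell$. By (F1), there is $\eta\in(0,1)$, independent of $\ell$, such that
\begin{equation}\label{eq:viol}
I(T;X|Y_1)>(1+\eta)I(T;X,S|Y_2)
\end{equation}
for every law $\pi$ on $\mathcal X_0\cup\{\ell\}$ with $\|\pi-p\|_1<\eta$.

Let $\bar\pi$ be the equal mixture of $p$ and the point mass at $\ell$. Take $X\sim\bar\pi$ and $B=1\{X=\ell\}$. Given $0<\epsilon<\eta$, put $\mu=1+\epsilon$, and choose $\ell$ so large that $H(B|Y_1)\le H(B|Y_2)\le\epsilon^2$.

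For input laws $\pi$ on the constellation, define
\[
\Psi(\pi)=\max_U\,\{I(X;Y_1|U)+\mu I(U;Y_2)\}.
\]
The maximum is attained by a finite-valued $U$, and $\Psi$ is concave by time sharing. It therefore has a supergradient $c$ at the interior point $\bar\pi$. Under the constraint $\E\,c(X)\le\E_{\bar\pi}c$, the maximum of $R_1+\mu R_2$ over $\Cno$ is $\Psi(\bar\pi)$. If $c$ is constant, the only constraint is the constellation itself.

Let $U$ attain $\Psi(\bar\pi)$. It maximizes $\mu I(U;Y_2)-I(U;Y_1)$. The choice $B$ makes this quantity at least $\epsilon H(B)-\mu\epsilon^2$. On the other hand,
\begin{align*}
I(U;Y_2)&\le I(U;B)+I(U;Y_2|B),\\
I(U;Y_1)&\ge I(U;B)+I(U;Y_1|B)-\epsilon^2 .
\end{align*}
Together these give
\begin{multline}\label{eq:stab}
\epsilon H(B|U)+\big[I(U;Y_1|B)-I(U;Y_2|B)\big]\\
\le\epsilon I(U;Y_2|B)+3\epsilon^2 .
\end{multline}
Let $\pi_u$ be the law of $X$ given $U=u$ and $B=0$. The bracket equals $\frac12\E[d(\pi_U)|B=0]$, where
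\[
d(\pi)=D(\pi*\gamma_1\|p*\gamma_1)-D(\pi*\gamma_2\|p*\gamma_2).
\]
The function $d$ is continuous on the laws on $\mathcal X_0$, and by (F2) it is positive except at $p$.

Let $\epsilon\to0$. Since $I(U;Y_2|B)\le\log|\mathcal X_0|$, \eqref{eq:stab} shows that $\pi_U\to p$ in probability given $B=0$. Hence $I(U;Y_2|B)\to0$. Dividing \eqref{eq:stab} by $\epsilon$ now gives $H(B|U)\to0$, so $\Pr[B=0|U]\to1$ in probability given $B=0$.

Thus, for small $\epsilon$, $U$ is not independent of $X$, and some value $u$ of positive probability has $\|P_{X|U=u}-p\|_1<\eta$. Generate $T$ by the given kernel when $U=u$, and make it constant otherwise. By \eqref{eq:viol} and Lemma~\ref{lem:code}, feedback enlarges the region.
\end{IEEEproof}

The sufficiency proof also applies to any discrete memoryless broadcast channel with a feedback output $S$. There it extends El~Gamal's theorem~\cite{EG78}.

\section{Feedback Noise Thresholds}\label{sec:thresh}

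We now make \eqref{eq:ln} explicit. For a measurable $g>0$ that is bounded above and away from zero, let
\begin{align*}
m_g(y)&=\E[g(S)\,|\,(Y_1,Y_2)=y],\\
\Ent_y(g)&=\E[g(S)\log g(S)\,|\,y]-m_g(y)\log m_g(y).
\end{align*}
For $w\in\R^2$, let $\kappa(w)$ be the least $k$ such that, for every such $g$, the weak directional derivative $\partial_wm_g$ is a function satisfying
\begin{equation}\label{eq:rlsi}
(\partial_wm_g(y))^2\le2k\,m_g(y)\Ent_y(g)\quad\text{a.e.}
\end{equation}
Set $\kappa(w)=\infty$ if there is no such $k$. Inequalities of this type are known as reverse log-Sobolev inequalities; see~\cite{BE}. By Jensen's inequality, further processing of $S$ cannot increase $\kappa(w)$.

For a one-sided link, write $\kappa=\kappa((1,0))$. Then $\kappa(w)=\kappa w_1^2$, with the convention $\infty\cdot0=0$.

\begin{theorem}\label{thm:one}
Consider any one-sided link.
\begin{itemize}
\item[(a)] If $\delta\ge\kappa\nu^2$, feedback is useless under every input constraint.
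\item[(b)] For every $k\in(0,\kappa)$ there is $s_0>0$ with the following property. Whenever $\sigma_2^2\le s_0$ and $\delta\le k\nu^2$, feedback enlarges the capacity region for all sufficiently large powers $P$.
\end{itemize}
\end{theorem}

So $\kappa$ is the best constant in (a), and it is the exact limiting threshold for $\delta/\nu^2$ as the forward noise becomes small relative to the link.

To evaluate $\kappa$, let $S=Y_1+Z_\fb$, where $Z_\fb$ has a positive, absolutely continuous density $f$ with $f'$ integrable. Let $\varrho=-f'/f$ be its score. Then $m_g'(y)=\E[g(y+Z_\fb)\varrho(Z_\fb)]$. Both sides of \eqref{eq:rlsi} are continuous in $y$. So \eqref{eq:rlsi} says that $(\E_q\varrho)^2\le2kD(q\|f)$ for all densities $q$ with $q/f$ bounded above and away from zero. By the variational formula for $\log\E e^{t\varrho}$, as in~\cite{BG}, $\kappa$ is the least $k$ such that
\[
\E\,e^{t\varrho(Z_\fb)}\le e^{kt^2/2}\quad\text{for all }t.
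\]
The score is Gaussian for Gaussian noise, two-valued for Laplace noise, and uniform for logistic noise. For noise of variance $\sigma_\fb^2$, this gives respectively
\[
\kappa=\frac1{\sigma_\fb^2},\qquad\kappa=\frac2{\sigma_\fb^2},\qquad\kappa=\frac{\pi^2}{9\sigma_\fb^2}.
\]
The first case recovers \eqref{eq:pp}.

The Gaussian threshold can be proved by passing to a physically degraded channel with the same laws of $(Y_1,S)$ and $(Y_2,S)$ given $X$~\cite{RPPW}. Theorem~\ref{thm:one} cannot be obtained in this way. Take $\rho=0$, Laplace noise with density $e^{-|z|/b}/2b$, and $\delta=\kappa\nu^2=\sigma_1^4/b^2$. In such a degraded channel we would have $Z_2-Z_1\sim\mathcal N(0,\delta)$ and, given $X=0$, $\E[Z_2\sgn S]=0$. Hence
\[
\sqrt{2\delta/\pi}\ \ge\ \E[Z_1\sgn S]=\frac{\sigma_1^2}{b}\,\E\,e^{-|Z_1|/b}.
\]
This is false for $\sigma_1\le b/5$.

Part (a) is the case $\lambda=0$ of the following result, which allows any link.

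\begin{theorem}\label{thm:two}
Feedback is useless under every input constraint if, for some $\lambda\in\R$,
\begin{equation}\label{eq:two}
\lambda^2/\tau^2+\kappa\big((-\nu,\ \delta+\nu-\lambda)\big)\le\delta .
\end{equation}
\end{theorem}

For example, let $\rho=0$, and feed back both outputs through independent additive noises whose scores have sub-Gaussian constants $\kappa_1,\kappa_2$. Then $\kappa(w)\le\kappa_1w_1^2+\kappa_2w_2^2$. Optimizing $\lambda$ gives the sufficient condition
\[
\sigma_2^2/\sigma_1^2\ge(1+\kappa_1\sigma_1^2)(1+\kappa_2\sigma_2^2).
\]
For Gaussian links this is the exact condition of~\cite{RPPW}.

The proof of Theorem~\ref{thm:two} rests on a variant of de~Bruijn's identity~\cite{Stam}.

\begin{lemma}\label{lem:flow}
Let $X,T$ be as in Theorem~\ref{thm:crit}, and let $A\neq0$ be a linear combination of $Z_1,Z_2$. Put $\Delta=\sigma_2^2-\Var A$ and $w=\Cov(Z_2-A,Z)\in\R^2$. If $\kappa(w)\le\Delta$, then
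\[
I(T;Y_2)\le I(T;X+A)+I(T;S|X,Y_1,Y_2).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
Take $A=Z_1+\lambda\tilde Z/\tau^2$. Then $\Delta=\delta-\lambda^2/\tau^2$ and $w=(-\nu,\delta+\nu-\lambda)$, so Lemma~\ref{lem:flow} applies. Since $\tilde Z$ is independent of $(X,Y_1)$,
\begin{align*}
I(T;X+A)&\le I(T;Y_1)+I(T;\tilde Z|Y_1)\\
&\le I(T;Y_1)+I(T;\tilde Z|X,Y_1)\\
&=I(T;Y_1)+I(T;Y_2|X,Y_1).
\end{align*}
By the Markov chain for $T$,
\[
I(T;Y_2|X,Y_1)+I(T;S|X,Y_1,Y_2)=I(T;S|X,Y_1).
\]
Thus \eqref{eq:ln} holds, and Theorem~\ref{thm:crit} completes the proof.
\end{IEEEproof}

For part (b) we apply Lemma~\ref{lem:code} to the indicator of a rare event. The outcome is the following test.

\begin{lemma}\label{lem:tail}
Consider a one-sided link. Fix $x\in\R$ and a bounded $g\ge0$ with $\E[g(S)|X=x]>0$. Let $q$ be the law of $(Z,S)$ given $X=x$, reweighted by $g(S)$ and normalized. Put $\bar z=\E_qZ_1$, $\bar v=\Var_q Z_1$ and $D_g=D(q_S\|P_{S|X=x})$. If
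\begin{equation}\label{eq:tail}
\Big(\frac{\nu^2}\delta+\sigma_1^2\Big)\frac{\bar z^2}{2\sigma_1^4}
+\frac{1-\rho^2}2\Big(\frac{\bar v}{\sigma_1^2}-1\Big)-\log\frac{\sigma_2}{\sigma_1}>D_g,
\end{equation}
then feedback enlarges the capacity region for all sufficiently large $P$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:one}(b)]
Suppose the claim is false. Then there is a sequence of channels with $\sigma_2\to0$ and $\delta\le k\nu^2$ for which \eqref{eq:tail} fails for every $x$ and $g$. Since $\nu^2\le4\sigma_1^2\sigma_2^2$, we have $\sigma_2/\sigma_1\to1$.

Fix $g$ bounded above and away from zero. Regard $m_g$ as a function of $y_1$, and let $\tilde m=m_g*\gamma_1$. Then $\bar z=\sigma_1^2\tilde m'(x)/\tilde m(x)$. The failure of \eqref{eq:tail} gives
\[
\frac{\tilde m'(x)^2}{2k\,\tilde m(x)^2}\le D_g+\log\frac{\sigma_2}{\sigma_1}
+\frac{1-\rho^2}2\Big(1-\frac{\E_qZ_1^2}{\sigma_1^2}\Big).
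\]
The right side is bounded above uniformly in $x$ and along the sequence, because $D_g\le\log(\sup g/\inf g)$. So the functions $\tilde m$ are uniformly Lipschitz. It follows that $m_g$ agrees a.e.\ with a Lipschitz function, and that $\tilde m'\to m_g'$ a.e.

At every common Lebesgue point of $m_g$ and $\E[g\log g|Y_1=\cdot\,]$, we have $\E_qZ_1^2/\sigma_1^2\to1$ and $D_g\to\Ent_x(g)/m_g(x)$. The limit is \eqref{eq:rlsi} with constant $k$. As $g$ was arbitrary, this contradicts $k<\kappa$.
\end{IEEEproof}

For a family of non-Gaussian links, the same test gives the exact threshold at all forward noise levels.

\begin{corollary}\label{cor:exact}
Let $S$ be obtained by memoryless processing of $Y_1+Z_\fb$, where $Z_\fb\sim\mathcal N(0,\sigma_\fb^2)$ and $\sigma_\fb\ge0$. Suppose there are a set $\mathcal E$ and reals $u_0,u_1$ such that $\Pr[S\in\mathcal E\,|\,Y_1+Z_\fb=u]$ is zero for $u<u_0$ and bounded away from zero for $u>u_1$. Then feedback is useless at every power if and only if $\delta\sigma_\fb^2\ge\nu^2$.
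\end{corollary}

The hypothesis covers quantization into two or more intervals (finitely many), erasure with any probability below one, and the addition of any bounded independent noise. Thus $\sgn(Y_1+Z_\fb)$ has the same threshold as $Y_1+Z_\fb$. The case $\sigma_\fb=0$ shows that uniform feedback noise has no threshold: however large its variance, it enlarges the region at high power unless $\nu=0$.

\begin{IEEEproof}
Since $\kappa\le1/\sigma_\fb^2$, sufficiency follows from Theorem~\ref{thm:one}(a). For necessity, take $g=1_{\mathcal E}$, put $s^2=\sigma_1^2+\sigma_\fb^2$, and let $x\to-\infty$. The Gaussian tail estimate gives
\[
D_g=-\log\Pr[S\in\mathcal E|X=x]\le x^2/(2s^2)+O(|x|).
\]
Under $q$ we have $Z_1+Z_\fb\ge u_0-x$. Also, given $X=x$, the symbol $S$ depends on $Z_1$ only through this sum. Hence $\bar z\ge\sigma_1^2(u_0-x)/s^2$. The left side of \eqref{eq:tail} is therefore at least
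\[
(\nu^2/\delta+\sigma_1^2)\,x^2/(2s^4)-O(|x|).
\]
If $\nu^2/\delta>\sigma_\fb^2$, this exceeds $D_g$ for large $|x|$.
\end{IEEEproof}

\section{Enlargement at Every Power}\label{sec:every}

Lemma~\ref{lem:tail} needs high power in order to bring the slope \eqref{eq:mu} close to one. Sending a function of the feedback in analog form removes this need. The scheme below is a nonlinear counterpart of the linear feedback scheme in~\cite{RPPW}.

\begin{theorem}\label{thm:every}
Consider any link. Suppose that, for some fixed input $X=x$ and square-integrable $a(Z_1)$ and $b(Z_2)$,
\begin{multline}\label{eq:l2}
\Var\big(\E[a(Z_1)+b(Z_2)\,|\,S]\big)\\>\Var\big(a(Z_1)+b(Z_1+Z')\big).
\end{multline}
Then feedback enlarges the capacity region for every $P>0$.
\end{theorem}

\begin{IEEEproof}
\emph{The scheme.} Take $P_1,\mu,U,V$ as in \eqref{eq:mu}, and let $F$ be a function of $(U,V,S)$ with finite variance. Use the channel in pairs of slots. Send $U+V$ in the first slot and $U'+V'+\epsilon F$ in the second. Here $V'\sim\mathcal N(0,P_1)$ and $U'\sim\mathcal N(0,P-P_1-\epsilon^2\E F^2)$ are fresh and independent. Each slot has power $P$.

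Write $Y_k'$ for the second outputs. Superposition coding over pairs achieves
\begin{align*}
2R_1&=I(V,V';Y_1,Y_1'|U,U'),\\
2R_2&=\min_k I(U,U';Y_k,Y_k').
\end{align*}
For small $\epsilon$, the minimum is at $k=2$.

We use the low-SNR expansion of~\cite{GSV}: if $N\sim\mathcal N(0,s^2)$ is independent of $(F,B)$, then
\[
h(\epsilon F+N|B)=h(N)+\frac{\epsilon^2}{2s^2}\mmse(F|B)+o(\epsilon^2).
\]
Apply it to the two second-slot entropies in each rate. By \eqref{eq:mu}, $R_1+\mu R_2$ exceeds its no-feedback maximum by
\begin{equation}\label{eq:gain}
\frac{\epsilon^2}4\Big(\Lambda-\frac{\mu\,\E[\E[F|Y_2]^2]}{P+\sigma_2^2}\Big)+o(\epsilon^2),
\end{equation}
where
\begin{align*}
\Lambda={}&\frac{\mmse(F|U,Y_1)-\mmse(F|U,Y_2)}{P_1+\sigma_1^2}\\
&-\frac{\mmse(F|U,V,Y_1)}{\sigma_1^2}.
\end{align*}
Subtracting a polynomial $\chi(U)$ from $F$ leaves $\Lambda$ unchanged. Since $U$ and $Y_2$ are correlated and jointly Gaussian, $\E[\chi(U)|Y_2]$ ranges over all polynomials in $Y_2$, and these are dense in $L^2$. So the negative term in \eqref{eq:gain} can be made arbitrarily small. It remains to make $\Lambda$ positive.

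\emph{The choice of $F$.} In what follows, norms and inner products refer to the input $X=x$. By density, we may take $a,b$ in \eqref{eq:l2} to be centered polynomials. Approximating $\E[a+b|S]$ by a bounded function $g(S)$ gives
\begin{equation}\label{eq:g}
2\langle g,a+b\rangle-\|g\|^2>\E\big(a(Z_1)+b(Z_1+Z')\big)^2 .
\end{equation}
Let $\varphi$ be the polynomial with $\E[\varphi(V)|V+Z_1]=-a(V+Z_1)$. Let $\Lambda(u)$ be the value of $\Lambda$ for $\varphi(V)+g(S)$, conditioned on $U=u$. Put
\[
g_k(z)=\E[g|Z_k=z],\quad \hat a(z)=\E[a(Z_1)|Z_1+Z'=z].
\]
Given $U=x$, let $P_1\to0$. The conditional mean of $\varphi(V)$ given $V+Z_2=z$ equals $-\E[a(V+Z_1)|V+Z_1+Z'=z]$. This is a polynomial whose coefficients converge to those of $-\hat a$. By (F1), the bounded conditional means of $g(S)$ converge to $g_1$ and $g_2$. Also, $\mmse(F|U,V,Y_1)\le\mmse(g|U,Y_1)$. Hence
\begin{align*}
\sigma_1^2\liminf\Lambda(x)
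&\ge\|g_2-\hat a\|^2-\|g_1-a\|^2-\|g\|^2+\|g_1\|^2\\
&\ge2\langle g_2-\hat a,b\rangle-\|b\|^2\\
&\qquad+2\langle g,a\rangle-\|a\|^2-\|g\|^2 .
\end{align*}
The last expression is the difference of the two sides of \eqref{eq:g}, so it is positive.

Fix $P_1<P$ with $\Lambda(x)>0$. By (F1), $\Lambda(u)>0$ on an interval $\mathcal I$ around $x$. Then $F=1\{U\in\mathcal I\}(\varphi(V)+g(S))$ has $\Lambda>0$.
\end{IEEEproof}

\begin{corollary}\label{cor:every}
A one-sided link enlarges the capacity region for every $P>0$ in each of the following cases.
\begin{itemize}
\item[(i)] For some $x$,
\[
\delta<\nu^2\big(1/\mmse(Z_1|S,X=x)-1/\sigma_1^2\big),
\]
with $\nu\neq0$. This holds for additive noise of any law with variance $\sigma_\fb^2<\nu^2/\delta$.
\item[(ii)] $S=\sgn Y_1$ and $\nu\ne0$.
\end{itemize}
\end{corollary}

\begin{IEEEproof}
For (i), take $a(z)=(r-t)z$ and $b(z)=tz$, and let $e=\mmse(Z_1|S,X=x)$. By \eqref{eq:split}, condition \eqref{eq:l2} becomes
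\[
(r-t\nu/\sigma_1^2)^2(\sigma_1^2-e)>r^2\sigma_1^2+t^2\delta .
\]
Optimizing over $(r,t)$ gives the stated inequality. For additive noise, the best linear estimate shows that $1/e\ge1/\sigma_1^2+1/\sigma_\fb^2$.

For (ii), take $x=0$, $a=\sgn$ and $b(z)=tz$. The two sides of \eqref{eq:l2} differ by $-2t\nu\E|Z_1|/\sigma_1^2+O(t^2)$, which is positive for a suitable small $t$.
\end{IEEEproof}

Thus Gaussian noise has the lowest threshold among all additive noises of a given variance.

For additive noise we also have $e=\sigma_1^2-\sigma_1^4J(Z_1+Z_\fb)$, where $J$ is Fisher information. So (i) holds when $\delta<\nu^2J(Z_1+Z_\fb)$. For Laplace and logistic noise, $J(Z_1+Z_\fb)\to J(Z_\fb)=\kappa$ as $\sigma_1\to0$. For these noises, Theorem~\ref{thm:one}(b) therefore holds at every power.

\section{Conclusion}\label{sec:conc}

For a two-user GBC with unequal noise variances, inequality \eqref{eq:ln} identifies exactly the passive links that are useless under every input constraint. For feedback from the stronger user, the noise variance in \eqref{eq:pp} gives way to the constant $\kappa$, which is optimal for every link.

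The main remaining question is the exact threshold for a general non-Gaussian link at a fixed power and fixed noise levels. Theorem~\ref{thm:crit} and Theorem~\ref{thm:every} bound it from the two sides. Our results do not decide whether it depends on $P$.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:code}]
We first show that positive rates satisfying
\begin{align}
R_1&<I(X;Y_1,T|U),\label{eq:r1}\\
R_2&<\min_k\{I(U;Y_k)-I(T;X,S|U,Y_k)\}\label{eq:r2}
\end{align}
are achievable. The $k$th term in \eqref{eq:r2} equals $I(U,T;Y_k)-I(T;X,S|U)$. So we can choose $R_T>I(T;X,S|U)$ with $R_2+R_T<\min_kI(U,T;Y_k)$.

Use many blocks of length $n$, each with an independent codebook. Draw words $u^n(w_2,j)$ from $P_U$, where $j\le e^{nR_T}$. For each of them, draw words $x^n(w_1|w_2,j)$ from $P_{X|U}$, and words $t^n(j'|w_2,j)$, $j'\le e^{nR_T}$, from $P_{T|U}$.

In block $b$, send $x^n(w_{1b}|w_{2b},j_{b-1})$, with $j_0=1$. After the block, choose $j_b=j'$ with probability proportional to
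\[
\prod_i\frac{P(t_i|u_i,x_i,s_i)}{P(t_i|u_i)},\qquad t^n=t^n(j'|w_{2b},j_{b-1}).
\]
This is the likelihood encoder. Since $R_T>I(T;X,S|U)$, the soft-covering lemma~\cite{Cuff} applies. Averaged over codebooks, the chosen word together with $(U^n,X^n,S^n,Y_1^n,Y_2^n)$ is within $o(1)$ of the i.i.d.\ law in total variation. The final index is sent to both receivers by an ordinary code, at a rate loss that vanishes with the number of blocks.

The receivers decode backwards. Knowing $j_b$, receiver $k$ looks for the pair $(w_2,j)$ whose words $u^n(w_2,j)$ and $t^n(j_b|w_2,j)$ have information density with $Y_k^n$ above $n\theta$. Here $R_2+R_T<\theta<I(U,T;Y_k)$. The true pair passes with high probability. The words of any other pair are independent of $Y_k^n$, and pass with probability at most $e^{-n\theta}$.

Receiver~1 then knows $u^n$ and $t^n$. Given $u^n$, every wrong word $x^n$ is independent of $(t^n,Y_1^n)$, so $w_{1b}$ is decoded under \eqref{eq:r1}. The usual arbitrarily small reduction in cost allows a fixed codebook to be selected.

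Now adjoin to $U$ an independent coin with bias $\eta$. Keep $T$ on heads and make it constant otherwise. By (F2), $I(U;Y_1)>I(U;Y_2)>0$. So for small $\eta$ the minimum in \eqref{eq:r2} is at $k=2$ and is positive. The bounds become
\begin{align*}
R_1&<I(X;Y_1|U)+\eta I(T;X|U,Y_1),\\
R_2&<I(U;Y_2)-\eta I(T;X,S|U,Y_2).
\end{align*}
By hypothesis, $R_1+\mu R_2$ can exceed its maximum over $\Cno$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:flow}]
We may assume that $A\ne Z_2$. By (F1), we may also assume that the kernel $P(t|x,s)$ is bounded away from zero. Let
\[
m_t(x,z)=\Pr[T=t|X=x,Z=z],
\]
and put $\xi=\partial_w\log m_T(X,Z)$, with the derivative taken in $z$. Apply \eqref{eq:rlsi} to $g=P(t|x,\cdot)$ and sum over $t$. This shows that $\xi$ is bounded and that
\begin{equation}\label{eq:xi}
\E\xi^2\le2\Delta I_0,\qquad I_0=I(T;S|X,Y_1,Y_2).
\end{equation}
With an independent standard Gaussian $N$, define for $0\le r\le1$
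\[
A_r=(1-r)A+rZ_2+\sqrt{r(1-r)\Var(Z_2-A)}\,N .
\]
Then $\Var A_r=\Var A+r\Delta$ and $\Cov(A_r,Z)=\Cov(A,Z)+rw$.

If a centered Gaussian vector $G$ has covariance $C(r)$, then
\[
\frac{d}{dr}\E H(G)=\frac12\sum_{i,j}C'_{ij}(r)\,\E\,\partial_i\partial_jH(G)
\]
for smooth $H$ with bounded derivatives~\cite{Price}. For a smooth compactly supported $\phi$, evaluated at $X+A_r$, this gives
\[
\frac d{dr}\E[m_t\,\phi]=\frac\Delta2\E[m_t\,\phi'']+\E[(\partial_wm_t)\,\phi'].
\]
Mollification justifies this for our $m_t$, since $m_t$ and $\partial_wm_t$ are bounded and $Z$ has a density.

Hence the joint density $f_t(y)$ of $(T,X+A_r)$ satisfies
\[
\partial_rf_t=\tfrac\Delta2f_t''-j_t',
\]
where $j_t(y)=f_t(y)\E[\xi|T=t,X+A_r=y]$. For $0<r<1$, the functions $f_t$ and $j_t$ are smooth with Gaussian decay. With $f=\sum_tf_t$, the function $\log(f_t/f)$ is bounded.

Put $\psi_t=(\log(f_t/f))'$ and $\psi=\psi_T(X+A_r)$, and note that $\sum_tf_t\psi_t=0$. Integration by parts gives
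\begin{align*}
\frac d{dr}I(T;X+A_r)&=\sum_t\int(\partial_rf_t)\log\frac{f_t}f\\
&=-\frac\Delta2\E\psi^2+\E[\psi\xi]\ \le\ I_0 .
\end{align*}
The last step uses \eqref{eq:xi} and $\sqrt{2\Delta I_0\E\psi^2}\le\frac\Delta2\E\psi^2+I_0$.

Finally, the law of $(T,X+A_r)$ is continuous in total variation on $[0,1]$. For continuous $m_t$ this follows from Scheff\'e's lemma. The general case follows by approximating $m_t$ in $L^1(P_{XZ})$, which changes $f_t$ by a small amount in $L^1$ uniformly in $r$. Integrating over $r$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tail}]
By \eqref{eq:split}, the left side of \eqref{eq:tail} equals
\begin{equation}\label{eq:mom}
\frac{(\E_q[Z_2-Z_1])^2}{2\delta}+\frac{\E_qZ_1^2}{2\sigma_1^2}-\frac{\Var_qZ_2}{2\sigma_2^2}-\log\frac{\sigma_2}{\sigma_1}.
\end{equation}
Let $\bar q$ be the law in which $X$ is uniform on $\mathcal J=[x,x+\eta]$ and, given $X$, the pair $(Z,S)$ is reweighted by $g(S)$. Let $\bar D$ be the average of $D_g$ over $\mathcal J$. By (F1), for small $\eta$ the expression \eqref{eq:mom}, computed under $\bar q$ with $\Var Y_2$ in place of $\Var Z_2$, still exceeds $\bar D$. Fix such an $\eta$.

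Use the Gaussian pair $(U,V)$ of \eqref{eq:mu}. Let $r$ be the law of $(X,Y_1,Y_2,S)$ given $U=u$, so that $r_X=\mathcal N(u,P_1)$. For $u$ in a bounded interval $\mathcal I$, let $T=1$ with probability $\zeta\,(d\bar q_{XS}/dr_{XS})(X,S)$. Set $T=0$ in all other cases. The density is bounded, so this is valid for small $\zeta$. Given $U=u\in\mathcal I$, the event $T=1$ has probability $\zeta$, and conditioning on it produces the law $\bar q$. Thus, uniformly on $\mathcal I$,
\begin{align*}
I(T;X|Y_1,U=u)&=\zeta G_u+O(\zeta^2),\\
I(T;X,S|Y_2,U=u)&=\zeta L_u+O(\zeta^2),
\end{align*}
where
\begin{align*}
G_u&=D(\bar q_X\|r_X)+D(\bar q_{Z_1|X}\|\gamma_1|\bar q_X)-D(\bar q_{Y_1}\|r_{Y_1}),\\
L_u&=D(\bar q_X\|r_X)+\bar D-D(\bar q_{Y_2}\|r_{Y_2}).
\end{align*}

From now on, all moments and entropies are under $\bar q$. Put $\alpha=-\E[Z_2-Z_1]/\delta$ and $u=\alpha P_1$, and let $P_1\to\infty$. With $K=\alpha^2P_1/2+\frac12\log2\pi P_1$, expanding the Gaussian densities gives
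\begin{align*}
D(\bar q_X\|r_X)&=K-\alpha\E X-h(X)+o(1),\\
D(\bar q_{Y_k}\|r_{Y_k})&=K-\alpha^2\sigma_k^2/2-\alpha\E Y_k-h(Y_k)+o(1).
\end{align*}
So $L_u$ stays bounded, and $G_u-L_u$ converges to
\begin{multline*}
\frac{(\E[Z_2-Z_1])^2}{2\delta}+\frac{\E Z_1^2}{2\sigma_1^2}+\frac12\log2\pi\sigma_1^2\\
+h(Y_1)-h(Z_1|X)-h(Y_2)-\bar D .
\end{multline*}
Now $h(Y_1)\ge h(Z_1|X)$ and
\[
h(Y_2)\le\frac12\log2\pi\sigma_2^2+\frac{\Var Y_2}{2\sigma_2^2}.
\]
By the choice of $\eta$, the limit is positive.

Since $\mu\to1$, we get $G_u>\mu L_u$ for some large $P_1$ and $u=\alpha P_1$. By continuity, this holds with a uniform margin on an interval $\mathcal I$ around that point. For every $P>P_1$, the event $U\in\mathcal I$ has positive probability. Taking $\zeta$ small and applying Lemma~\ref{lem:code} finishes the proof.
\end{IEEEproof}

\end{document}
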